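\documentclass[onecolumn,nofootinbib,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\A}{{\mathcal A}}
\begin{document}

\title{Rotating and twisting locally rotationally symmetric spacetimes: general solution with an equation of state and censorship of timelike singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study locally rotationally symmetric spacetimes with non-zero rotation and spatial twist, without assuming self similarity. We first write the whole class in a chart that allows the vorticity to overtake the twist. We then obtain the general solution for linear equations of state, in terms of one generating function and two quadratures. Finally we determine the causal structure. Let the cosmological constant be non-negative, let the dominant energy condition hold, and let any tension across the symmetry axis be at most a fixed fraction $\alpha<1$ of the energy density. Then every timelike singularity at which the metric functions degenerate is a limit of arbitrarily small closed timelike curves. Moreover, a causal model that cannot be continued through a timelike boundary is either globally hyperbolic or a pure radiation $pp$-wave. An exact solution shows that both statements fail for $\alpha=1$.
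\end{abstract}

\maketitle

\section{Introduction}

A spacetime is {\em locally rotationally symmetric} (LRS) when its geometry and matter are invariant under a continuous group of spatial rotations about each point \cite{Ellis,SE}. Outside the Friedmann models this group is one dimensional, and it selects an axis $e^a$ in the rest space of the flow $u^a$. For a perfect fluid, the vorticity $\Omega$ of $u^a$ and the twist $\xi$ of $e^a$ cannot both be non-zero, which leads to the three standard LRS classes \cite{EE}. Imperfect fluids admit a further class, with $\Omega\xi\neq0$ \cite{S16}.

Singh, Ellis, Goswami and Maharaj \cite{S17} integrated the equations of this class using self similarity. They found a singularity that is spacelike, null or timelike according to the ratio $\Omega/\xi$, and pointed out its bearing on cosmic censorship. Van den Bergh \cite{VdB} then showed that self similarity is not forced. Building on \cite{CD,GW}, he gave the local metrics separately for $|\Omega|>|\xi|$, $|\Omega|<|\xi|$ and $|\Omega|\equiv|\xi|$. He imposed no equation of state, and he examined the weak energy condition only for the last case and for the self similar solutions. Recently Bittencourt {\em et al.} \cite{BCDD} integrated the case of a massless Dirac source, for which $\Omega/\xi$ is constant. To our knowledge, the general solution with a prescribed equation of state has not been given, and the censorship question has remained open.

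In this paper we address both problems. We find the general solution for linear equations of state, including solutions in which $|\Omega|-|\xi|$ changes sign. Our main result needs no equation of state at all. It says that, under a sharp energy condition, a timelike singularity at which the metric functions degenerate has closed timelike curves in every neighbourhood of each of its points. Thus in this class chronology protection enforces censorship of such singularities. A link between naked singularities and causality violation was studied by Clarke and de Felice \cite{CdF} and advocated by de Felice \cite{dF}. Their arguments concern curves reaching large distances, whereas the result here is local.

Section \ref{s2} recalls the covariant variables. In Sections \ref{s3} and \ref{s4} we derive the metric and the reduced field equations. Section \ref{s5} gives the general solution. Section \ref{s6} treats causality and timelike singularities. In Section \ref{s7} we discuss the physical consequences and show that the hypotheses are sharp.

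\section{Covariant description of LRS spacetimes}\label{s2}

We use the 1+1+2 formalism \cite{Clarkson} in the conventions of \cite{S17}, with $G_{ab}+\Lambda g_{ab}=T_{ab}$. All fields are smooth. The sheets orthogonal to $u^a$ and $e^a$ have metric $N_{ab}=g_{ab}+u_au_b-e_ae_b$ and area form $\epsilon_{ab}$. A dot and a hat denote derivatives along $u^a$ and $e^a$. Any scalar built from $g$, $u$ and $e$ has vanishing gradient along the sheets, and we call it an LRS scalar.

The matter is described by
\begin{equation}
T_{ab}=\mu u_au_b+p_\parallel e_ae_b+2Qu_{(a}e_{b)}+p_\perp N_{ab},\qquad
p_\parallel=p+\Pi,\quad p_\perp=p-\tfrac12\Pi .
\end{equation}
Here $\mu$ is the energy density, $p$ the isotropic pressure, $\Pi$ the anisotropic stress and $Q$ the heat flux. The kinematics is given by
\begin{align}
\nabla_au_b&=-\A u_ae_b+\Theta_\parallel e_ae_b+\tfrac12\Theta_\perp N_{ab}+\Omega\epsilon_{ab},\\
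\nabla_ae_b&=-\A u_au_b+\Theta_\parallel e_au_b+\tfrac12\phi N_{ab}+\xi\epsilon_{ab}.
\end{align}
The acceleration is $\A$ and the sheet expansion is $\phi$. The expansion $\Theta$ and shear $\Sigma$ enter through $\Theta_\parallel=\frac13\Theta+\Sigma$ and $\Theta_\perp=\frac23\Theta-\Sigma$.

Regard $u$ and $e$ also as one-forms, and put $\chi=-\Theta_\perp u+\phi e$. The two equations above give $[u,e]=\A u-\Theta_\parallel e$, and ${\mathcal L}_XN=\chi(X)N$ for $X=u,e$. They also give
\begin{equation}\label{forms}
du=-\A\,u\wedge e+2\Omega\epsilon,\qquad
de=-\Theta_\parallel\,u\wedge e+2\xi\epsilon,\qquad
d\epsilon=\chi\wedge\epsilon .
\end{equation}

\section{The rotating and twisting class}\label{s3}

From now on $\Omega\xi\neq0$. By reversing $e$ and $\epsilon$ if necessary, we take $\Omega>0$ and $\xi>0$. Let $\nu=\Omega e-\xi u$.

For an LRS scalar we have $d\Psi=-\dot\Psi u+\hat\Psi e$. The $\epsilon$ component of $d^2\Psi=0$ is the consistency relation $\dot\Psi\Omega=\hat\Psi\xi$ of \cite{S16}. It says that $d\Psi$ is a multiple of $\nu$. Next, $d^2u=d^2e=0$ give
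\begin{equation}\label{dOm}
d\Omega+\Omega\chi=\A\nu,\qquad d\xi+\xi\chi=\Theta_\parallel\nu .
\end{equation}
Hence $\chi$ is also a multiple of $\nu$, so by (\ref{forms}) $d\chi$ has no $\epsilon$ component. Its $u\wedge e$ component vanishes because $0=d^2\epsilon=d\chi\wedge\epsilon$. Therefore locally $\chi=d\ln S$ with $S>0$.

The metric $h=N/S$ is invariant along $u$ and $e$. It therefore descends to the local two-dimensional space of integral surfaces of $(u,e)$. Its Gaussian curvature $k$ is constant along $u$ and $e$. It is constant along the sheets too, because $k/S$ is an LRS scalar. We scale $S$ so that $k\in\{0,\pm1\}$.

Define
\begin{equation}
a=2S\Omega,\qquad b=2S\xi,\qquad F=a^2-b^2=4S^2(\Omega^2-\xi^2).
\end{equation}
Equation (\ref{dOm}) becomes $da=\A(ae-bu)$ and $db=\Theta_\parallel(ae-bu)$. Together with (\ref{forms}), this shows that $ae-bu$ is closed. We write
\begin{equation}
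dr=ae-bu,\qquad \eta=-\frac{u+e}{a+b}.
\end{equation}
Then $S$ and all LRS scalars are locally functions of $r$, and $\dot r=b>0$.

We have $d(a+b)=(\A+\Theta_\parallel)dr$ and $dr\wedge(u+e)=-(a+b)u\wedge e$. The $u\wedge e$ terms in $d\eta$ therefore cancel, leaving $d\eta=-\epsilon/S$. So $\eta=dv-A$, where $dA$ is the area form of $h$. Finally, direct expansion gives $-F\eta^2-2\eta\,dr=e^2-u^2$. We have shown the following.

\begin{theorem}\label{t1}
Every LRS spacetime with $\Omega\xi\ne0$ is locally of the form
\begin{equation}\label{metric}
g=-F\eta^2-2\eta\,dr+S\,h,\qquad u=\frac{\partial_v}{a+b}+b\,\partial_r,\qquad e=-\frac{\partial_v}{a+b}+a\,\partial_r ,
\end{equation}
where $S,a,b$ are positive functions of $r$ and $F=a^2-b^2$. Conversely, any three such functions define an LRS spacetime. With a prime denoting $d/dr$,
\begin{equation}
\Omega=\frac a{2S},\quad \xi=\frac b{2S},\quad \A=a',\quad \Theta_\parallel=b',\quad \phi=\frac{aS'}S,\quad \Theta_\perp=\frac{bS'}S .
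\end{equation}
\end{theorem}

The converse follows by computing $du$, $de$ and $d\epsilon$ from (\ref{metric}). The form of the metric is not new. It is the null chart familiar from Taub--NUT space, and on regions with $F>0$, $F<0$ or $F\equiv0$ it gives the three families of \cite{GW,VdB}. What we need from the derivation is that it makes no assumption about the zeros of $F$.

For global questions we use the {\em models} $I\times G_k$. Here $I$ is an open interval of $r$, and $G_k$ is the complete, simply connected homogeneous space carrying $\eta$ and $h$. For $k\le0$ it is $\mathbb R^3$. For $k=1$ it is the three-sphere, on which $v$ has period $4\pi$.

\section{The reduced field equations}\label{s4}

Where $F\neq0$, the coordinate $t=v+\int dr/F$ gives
\begin{equation}\label{diag}
g=-F(dt-A)^2+\frac{dr^2}F+Sh .
\end{equation}
For $F>0$ put $F=f^2$, $S=R^2$ and $ds=dr/f$. In the orthonormal frame of (\ref{diag}) the Einstein tensor is diagonal (see Eqs.~(42)--(45) of \cite{VdB}). So $T_{ab}={\rm diag}(\rho,p_r,p_\perp,p_\perp)$, with
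\begin{align}
\rho+\Lambda&=-\frac{2R_{ss}}R-\frac{R_s^2}{R^2}+\frac{3f^2}{4R^4}+\frac k{R^2},\nonumber\\
p_r-\Lambda&=\frac{2f_sR_s}{fR}+\frac{R_s^2}{R^2}-\frac{f^2}{4R^4}-\frac k{R^2},\label{ortho}\\
p_\perp-\Lambda&=\frac{f_{ss}}f+\frac{R_{ss}}R+\frac{f_sR_s}{fR}+\frac{f^2}{4R^4}.\nonumber
\end{align}
In terms of $r$ this reads
\begin{equation}\label{T}
T=-\rho\,(e^2-u^2)+\beta\,dr^2+p_\perp N,\qquad \rho=\beta F-p_r,
\end{equation}
where
\begin{align}
\beta&=\frac{1+S'^2-2SS''}{2S^2},\label{beta}\\
Sp_r&=\Lambda S-k+\tfrac12F'S'+\frac{F(S'^2-1)}{4S},\label{pr}\\
Sp_\perp&=\Lambda S+\tfrac12\left(SF''+S'F'+FS''\right)+\frac{F(1-S'^2)}{4S}.\label{pt}
\end{align}
In the chart (\ref{metric}) the inverse metric is polynomial in $F$. The curvature is therefore polynomial in $F,F',F'',S^{\pm1},S',S''$, and so (\ref{T})--(\ref{pt}) hold for every sign of $F$.

Contracting (\ref{T}) with $u$ and $e$ gives the fluid variables
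\begin{equation}\label{fluid}
\mu=\rho+\beta b^2,\qquad p_\parallel=-\rho+\beta a^2,\qquad Q=-\beta ab .
\end{equation}
Two combinations do not depend on the choice of flow:
\begin{equation}\label{inv}
\Delta:=\mu-p_\parallel=\rho-p_r,\qquad \mu p_\parallel-Q^2=\rho p_r .
\end{equation}

It is convenient to introduce
\begin{equation}
x=\frac FS=4S(\Omega^2-\xi^2),\qquad U=-FS',\qquad W=SF'-FS'=S^2x' .
\end{equation}
Equations (\ref{T})--(\ref{pt}) then give
\begin{align}
U'&=S\Delta-2k-x+2\Lambda S,\label{U}\\
W'&=2S(\rho+p_\perp)-2(k+x),\label{W}\\
FSp_r&=\frac{U(3U-2W)}{4S}-F\left(k+\tfrac14x-\Lambda S\right).\label{con}
\end{align}
The conservation law $\nabla^aT_{ab}=0$ reduces to
\begin{equation}\label{cons}
p_r'+\tfrac12\beta F'+(p_r-p_\perp)\frac{S'}S=0 .
\end{equation}

\section{General solution for linear equations of state}\label{s5}

Let $\mu>0$ and
\begin{equation}\label{eos}
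p_\parallel=w_\parallel\mu,\qquad p_\perp=w_\perp\mu,\qquad -1<w_\parallel<1,\quad w_\perp\ge0 .
\end{equation}
Put $m=1+2w_\perp/(1-w_\parallel)$. The heat conducting fluids with $\Pi=0$ and $p=(\gamma-1)\mu$, $1\le\gamma<2$, have $m=\gamma/(2-\gamma)$. The dustlike matter considered in \cite{S17} has $m=1$.

By (\ref{inv}), the equations of state imply $2p_\perp=(m-1)\Delta$, which involves only the metric. Using (\ref{pt}) and (\ref{U}), this condition is
\begin{equation}\label{master}
SF''+m(FS')'-\frac{FS'^2}{2S}=H,\qquad H:=2(m-1)k-2m\Lambda S+\frac{(2m-3)F}{2S}.
\end{equation}
Set $\psi=FS^m$ and $E=\psi'/S^m$. Then (\ref{master}) becomes
\begin{equation}\label{E}
SE'+\left(m-\tfrac12\right)\frac{FS'^2}S=H .
\end{equation}

We now make this equation linear by a choice of generating function, as is done for static fluid spheres \cite{BHS,Lake}. Where $\psi'\neq0$, take $\psi$ as the coordinate, so that $d/dr=ES^m\,d/d\psi$. For $Y=E^2$, equation (\ref{E}) is
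\begin{equation}
Y_\psi+(2m-1)\psi\,\frac{S_\psi^2}{S^2}\,Y=\frac{2H}{S^{m+1}} .
\end{equation}
Here $H$ is a known function of $\psi$ once $S(\psi)$ is chosen. The solution is
\begin{equation}\label{sol}
Y=e^{-P}\left[Y_0+2\int\frac{e^PH}{S^{m+1}}\,d\psi\right],\qquad P=(2m-1)\int\psi\,\frac{S_\psi^2}{S^2}\,d\psi .
\end{equation}
The metric is (\ref{metric}) with
\begin{equation}\label{sol2}
F=\frac\psi{S^m},\qquad dr=\pm\frac{d\psi}{S^m\sqrt Y}.
\end{equation}

The flow now follows algebraically. By (\ref{fluid}) we have $\mu+p_\parallel=\beta(a^2+b^2)$, so $\beta>0$ and
\begin{equation}\label{sol3}
\mu=\frac\Delta{1-w_\parallel},\qquad
a^2=\frac{(1+w_\parallel)\mu}{2\beta}+\frac F2,\qquad
b^2=\frac{(1+w_\parallel)\mu}{2\beta}-\frac F2 .
\end{equation}
Conversely, substituting (\ref{sol3}) into (\ref{fluid}) and using $\Delta=2\rho-\beta F$ returns (\ref{eos}).

\begin{theorem}\label{t2}
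On any interval where $\psi'\ne0$, the general rotating and twisting LRS solution with the equations of state (\ref{eos}) is given by (\ref{sol})--(\ref{sol3}). The function $S(\psi)>0$ and the constant $Y_0$ are arbitrary, subject to $Y>0$, $\beta>0$ and $\beta|F|<(1+w_\parallel)\mu$.
\end{theorem}

It remains to consider intervals on which $\psi$ is constant. If $\psi\ne0$, then (\ref{E}) gives $(2m-1)\psi S'^2=2HS^{m+1}$, which is solved by one quadrature. If $\psi=0$, it reduces to $(m-1)k=m\Lambda S$. The flow is again given by (\ref{sol3}). The two kinds of interval together fill a dense open subset of $I$.

The solution is regular at $\psi=0$, where $\Omega^2-\xi^2$ changes sign, and such crossings occur for every equation of state (\ref{eos}). Indeed, at $\psi=0$ we have $S\Delta=2k-2\Lambda S-YS^mS_\psi$. Taking $S_\psi$ sufficiently negative makes $\mu>0$. Taking $S_{\psi\psi}$ sufficiently negative then makes $\beta>0$.

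\section{Causal structure and timelike singularities}\label{s6}

No equation of state is assumed in this section.

\subsection{Closed timelike curves}

We first locate the closed timelike curves of a model. The circles used below are known from G\"odel-type and NUT metrics \cite{RT,AMR}, and the argument that spreads them over a stationary region is standard (see e.g.\ \cite{Harris}).

For $k=1,0,-1$ let $s_k(y)=\sin y,\ y,\ \sinh y$ and $t_k(y)=\tan y,\ y,\ \tanh y$ respectively. In polar coordinates $h=dy^2+s_k(y)^2d\theta^2$ and $A=2s_k(y/2)^2d\theta$. The circles of constant $v,r,y$ have
\begin{equation}\label{circle}
g_{\theta\theta}=S\,s_k(y)^2\left[1-x\,t_k(y/2)^2\right].
\end{equation}
Some of them are timelike exactly when $x>\max(0,-k)$. For large $x$ we may take $y=3/\sqrt x$. The circle then has length $O(x^{-1/2})$ in the fixed Riemannian metric $\eta^2+h$. By homogeneity it can be placed anywhere in $G_k$.

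Let $J$ be a component of $\{F>0\}\subset I$, and suppose that $J\times G_k$ contains a closed timelike curve through a point $q$. Let $\Phi_\tau$ be the flow of the timelike Killing vector $\partial_t$, and let $\ll$ denote chronological precedence. Since $\ll$ is open, $q\ll\Phi_{-\varepsilon}q$ for some $\varepsilon>0$. Hence $q\ll\Phi_{-j\varepsilon}q$ for all integers $j\ge1$.

Let $o$ be any other point of $J\times G_k$. A smooth path between $o$ and $q$ becomes timelike when a large multiple of $\partial_t$ is added to its tangent. So $o\ll\Phi_{\tau_1}q$ and $q\ll\Phi_{\tau_2}o$ for some $\tau_1,\tau_2$. For large $j$ it follows that $o\ll\Phi_{\tau_1+\tau_2-j\varepsilon}\,o\ll o$. Thus every point of $J\times G_k$ lies on a closed timelike curve.

If instead $k=-1$ and $x\le1$ throughout $J$, then
\begin{equation}
g^{ab}\nabla_at\nabla_bt=\frac{x\tanh^2(y/2)-1}F<0 .
\end{equation}
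So $t$ is a time function on $J\times G_k$.

Finally, $g^{ab}\nabla_ar\nabla_br=F$ and $\dot r>0$. Future timelike curves therefore cross a level with $F\le0$ only in the direction of increasing $r$. No closed timelike curve can meet such a level. This proves:

\begin{theorem}\label{t3}
The set of points of a model that lie on closed timelike curves is the union of those components of $\{|\Omega|>|\xi|\}$ on which $x>\max(0,-k)$ somewhere.
\end{theorem}

\subsection{Timelike boundaries}

We call an end of $I$ a {\em timelike boundary} if $F>0$ near it and $z=\int dr/F$ converges there. The $(t,r)$ part of the metric is $F(-dt^2+dz^2)$. Such an end is therefore a timelike line in the conformal diagram, visible to nearby observers. We label its points by $G_k$.

We call the boundary {\em soft} if $S$ and $F$ both have finite positive limits there, and {\em hard} otherwise. At a soft boundary $r$ is finite and the metric (\ref{metric}) extends continuously across it. In particular, any timelike singularity with $S\to0$ is hard.

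We impose the following condition on the matter.
\begin{quote}
{\bf (E)} The dominant energy condition holds, and there is a constant $\alpha<1$ such that $p_\perp\ge-\alpha\rho$ wherever $F>0$.
\end{quote}
Where $F>0$, $\rho$ is the energy density in the frame with no energy flux. The second part of (E) is automatic if $p_\perp\ge0$. We may take $\alpha\ge\frac12$, and we put $\kappa=2(1-\alpha)\in(0,1]$. For $F>0$, condition (E) gives
\begin{equation}\label{EC}
\Delta\ge0,\qquad 2(\rho+p_\perp)\ge\kappa\rho=\kappa(\Delta+p_r)\ge0 .
\end{equation}

Assume (E) and $\Lambda\ge0$. Consider a timelike boundary {\em near which $x$ is bounded}. We shall show that it is soft.

The field equations are invariant under $r\to-r$, so we may take the boundary to be the upper end and place it at $z=0$. Below, $C$ denotes various positive constants. Since $d/dz=F\,d/dr$ and $F=xS$, we have
\begin{align}
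S_z&=-U,\qquad (\ln x)_z=W/S,\label{z1}\\
U_z&=FS\Delta-xS(2k+x-2\Lambda S),\label{z2}\\
W_z&=2FS(\rho+p_\perp)-2xS(k+x).\label{z3}
\end{align}

{\em Step 1: $S$ has a finite limit.} By (\ref{EC}) and (\ref{z2}), $S_{zz}\le\lambda^2S$ for some constant $\lambda>0$. Hence
\begin{equation}\label{mono}
e^{-\lambda z}(S_z+\lambda S)\ \text{ is non-increasing},\qquad
e^{\lambda z}(U+\lambda S)\ \text{ is non-decreasing}.
\end{equation}
The first statement bounds $S_z$ from above. So $S-Cz$ is non-increasing and bounded below, and $S$ tends to a finite limit $S_0\ge0$. Equations (\ref{EC}) and (\ref{z3}) now give $W_z\ge-C$, so $W$ is bounded below.

{\em Step 2: the limit is not zero.} Suppose that $S_0=0$. Then $U>0$ at some point. The second statement in (\ref{mono}) keeps $U+\lambda S$ above a positive constant from that point on. Since $S\to0$, we get $U\ge U_0>0$ near the boundary.

We can therefore use $\sigma=-\ln S\to\infty$ as the independent variable. The ratio $Z=W/U$ is bounded below, and by (\ref{z1})
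\begin{equation}\label{slope}
\frac{d\ln x}{d\sigma}=Z .
\end{equation}
As $x$ and $S$ are bounded, (\ref{z2}) gives $|U_z-FS\Delta|\le CS$. Inserting (\ref{EC}) and the constraint (\ref{con}) into (\ref{z3}) gives
\begin{equation}
W_z\ge\kappa FS\Delta+\frac{\kappa U^2(3-2Z)}{4S}-CS .
\end{equation}
Combining these two estimates,
\begin{equation}
UZ_z=W_z-ZU_z\ge(\kappa-Z)FS\Delta+\frac{\kappa U^2(3-2Z)}{4S}-C(1+|Z|)S .
\end{equation}
Wherever $Z\le\kappa$, the first term on the right is non-negative, $3-2Z\ge1$, and $|Z|$ is bounded. At such points, for all large $\sigma$,
\begin{equation}
\frac{dZ}{d\sigma}=\frac SU\,Z_z\ge\frac\kappa4-\frac{CS^2}{U_0^2}\ge\frac\kappa8 .
\end{equation}
Thus $Z\ge\kappa$ from some value of $\sigma$ onwards. By (\ref{slope}) we then have $x\to\infty$, a contradiction. Hence $S_0>0$.

{\em Step 3: $F$ has a positive limit.} Now $(\ln x)_z=W/S\ge-C$. The function $\ln x+Cz$ is non-decreasing and bounded above, so it converges. Therefore $F=xS$ has a finite positive limit, and the boundary is soft.

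{\em Step 4: curvature.} Suppose in addition that, near the boundary,
\begin{equation}\label{extra}
\mu p_\parallel-Q^2\ge c\mu^2\quad\text{for some constant }c>0 .
\end{equation}
The energy condition gives $\beta\ge0$, so $0\le\rho\le\mu$ by (\ref{fluid}). Then (\ref{inv}) gives $p_r\ge c\rho$. Using $\beta F=\rho+p_r$ and $|p_\perp|\le\rho$ in (\ref{cons}), we obtain
\begin{equation}
|(p_r)_z|\le Cp_r\left(|(\ln F)_z|+|(\ln S)_z|\right).
\end{equation}
The bracket is integrable, because $S_0>0$ and the functions $S-Cz$ and $\ln x+Cz$ are monotone and bounded. By Gronwall's inequality $p_r$ is bounded. So are $\rho$ and $p_\perp$, and so is $\mu$, since $c\mu^2\le\rho p_r$.

Equations (\ref{U}) and (\ref{W}) then bound $U'$ and $W'$, and hence $U$ and $W$. This bounds $S',F',S''$ and $F''$. All polynomial scalars of the Riemann tensor are therefore bounded.

If $x$ is unbounded instead, the circles (\ref{circle}) give closed timelike curves of arbitrarily small size on levels arbitrarily close to the boundary. We have proved our main result.

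\begin{theorem}\label{t4}
Let $\Lambda\ge0$ and let (E) hold near a timelike boundary.
\begin{enumerate}
\item If the boundary is hard, then $S(\Omega^2-\xi^2)$ is unbounded there, and every neighbourhood of each boundary point contains closed timelike curves.
\item If (\ref{extra}) also holds, the same conclusion follows whenever $\mu$ or any polynomial scalar of the Riemann tensor is unbounded at the boundary.
\end{enumerate}
\end{theorem}

The sign of $\Lambda$ was needed only to bound $S$. The theorem therefore holds for $\Lambda<0$ too if $S$ is bounded near the boundary.

\subsection{Global structure}

Now let a model satisfy (E) and $\Lambda\ge0$, and suppose that it has no soft boundary. This last condition holds, for example, if the model has no continuous extension.

Suppose some component $J$ of $\{F>0\}$ is free of closed timelike curves. By Theorem \ref{t3}, $k=-1$ and $x\le1$ on $J$. Then (\ref{U}) gives $U'\ge1$, so $U(r_1)\ne0$ for some $r_1\in J$. Reflecting $r$ if necessary, we may take $U(r_1)>0$.

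For $r>r_1$ we have $S_z\le-U(r_1)$. Since $S>0$, the coordinate $z$ stays bounded at the upper end of $J$. This end cannot be a zero of $F$ inside $I$, because $\int dr/F$ diverges at such a zero. It is therefore a timelike boundary with $x\le1$. By Theorem \ref{t4} it is soft, contrary to our assumption. So every point with $F>0$ lies on a closed timelike curve.

Suppose further that the model is causal, that is, it has no closed causal curves. Then $F\le0$, and there are two cases.

If $F<0$ throughout, $r$ is a time function. By (\ref{diag}), over any compact range of $r$ a causal curve has bounded length in the complete metric $(dt-A)^2+h$. An inextendible causal curve therefore meets every level of $r$, and these levels are Cauchy surfaces.

If $F(r_0)=0$, then also $F'(r_0)=0$. We must have $k\le0$, since for $k=1$ the orbits of $\partial_v$ at $r_0$ are closed null curves. At $r_0$, equation (\ref{pr}) gives $0\le\Delta/2=k/S-\Lambda$. Hence $k=\Lambda=0$.

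We finish with the argument behind the conservation theorem of \cite{HE}. Where $F<0$, the energy density seen along $\nabla r$ is $-p_r$, so $|p_\perp|\le|p_r|$. On compact intervals, (\ref{pr}) and (\ref{pt}) then give
\begin{equation}
|F''|\le C(|F|+|F'|).
\end{equation}
This inequality extends by continuity to the closure of $\{F<0\}$, and it is trivial elsewhere. Gronwall's inequality gives $F\equiv0$. Then $T=\beta\,dr^2$. The null Killing vector $\partial_v$ has the closed dual one-form $-dr$, so it is covariantly constant.

\begin{theorem}\label{t5}
Let a model satisfy (E) and $\Lambda\ge0$, and have no soft boundary. Then a point lies on a closed timelike curve if and only if $|\Omega|>|\xi|$ there. If the model is causal, exactly one of the following holds:
\begin{enumerate}
\item $|\Omega|<|\xi|$ everywhere, and the model is globally hyperbolic with homogeneous Cauchy surfaces;
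\item $|\Omega|\equiv|\xi|$ and $k=\Lambda=0$, and the model is a $pp$-wave whose source, if any, is pure radiation.
\end{enumerate}
\end{theorem}

\section{Cosmological and astrophysical consequences}\label{s7}

We close with the consequences of these results, and with examples that mark their limits.

\begin{enumerate}
\item {\em Cosmology.} The timelike big bang proposed in \cite{S17} cannot occur in a causal universe satisfying the hypotheses of Theorem \ref{t5}. For the self similar metrics this can be seen directly. Those with $F>0$ have $R\propto s^n$ and $f\propto s^{2n-1}$ \cite{VdB}. The end $s=0$ is a timelike boundary exactly when $n<1$, and then $x\propto s^{2n-2}$ diverges.

\item {\em Finite bodies.} The closed timelike curves of Theorem \ref{t4} shrink to the singularity. They cannot be removed by keeping only a bounded part of the sheets, as one would in modelling a star. Spherical symmetry without rotation is quite different. The negative mass Schwarzschild metric satisfies (E) and has a hard timelike singularity, yet it is stably causal.

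\item {\em Collapse.} Hard timelike singularities do arise in extensions of regular data. Take $k=1$, $\Lambda=0$, $r<0$ and
\begin{equation}
S=r^2,\qquad F=\frac{(r+1)(r+2)}{r^2}\ge-\frac18,\qquad a^2=8+2F,\qquad b^2=8+F .
\end{equation}
Equations (\ref{T})--(\ref{fluid}) give $\beta=1/(2r^4)$ and a heat conducting fluid with
\begin{equation}
\Pi=0,\qquad \mu=\frac{24+5F}{4r^4},\qquad p=\frac{8+F}{4r^4},\qquad Q=-\frac{ab}{2r^4}.
\end{equation}
Here $p_\perp=-p_r=p>0$ and $\rho=(8+3F)/(4r^4)>0$. We have $\rho\ge p$ for $F\ge0$ and $\rho\le-p_r$ for $F\le0$, so (E) holds everywhere.

The region $-2<r<-1$ is globally hyperbolic, with compact Cauchy surfaces. The fluid crosses its Cauchy horizon $r=-1$ smoothly, and there the vorticity overtakes the twist. It then reaches a timelike singularity at $r=0$ in finite proper time, with $x\sim2/r^4$. Every event between the horizon and the singularity lies on a closed timelike curve.

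\item {\em The bound $\alpha<1$ is sharp.} Take $k=-1$, $\Lambda=0$ and
\begin{equation}
F=S=\sqrt{1-r^2},\qquad -1<r<1,
\end{equation}
with any $b>0$ and $a^2=b^2+F$. Then
\begin{equation}
\rho=p_r=-p_\perp=\frac3{4S^3}.
\end{equation}
So the dominant energy condition holds, with $\alpha=1$. Both ends are hard timelike boundaries, and the Ricci scalar $2\rho$ diverges at each. Yet $x\equiv1$, so $t$ is a global time function. Theorems \ref{t4} and \ref{t5} both fail for this solution.

\item {\em The dominant energy condition cannot be replaced by the weak and strong ones.} Take $k=-1$, $\Lambda=0$, $R=s^{1/2}$ and $f=s^{9/10}$ for small $s>0$. By (\ref{ortho}), as $s\to0$,
\begin{equation}
s^2(\rho,p_r,p_\perp)\to\left(\tfrac14,\tfrac{23}{20},\tfrac{11}{100}\right).
\end{equation}
The density and all pressures are positive, and $s=0$ is a hard timelike singularity. But $x=s^{4/5}<1$, so there are no closed timelike curves.

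\item {\em Scope.} When (\ref{extra}) fails, Theorem \ref{t4} does not exclude a divergence of the density at a soft boundary, where the metric stays continuous. For a fluid with $\Pi=0$ and $p=w\mu$, condition (\ref{extra}) is the bound $Q^2\le(w-c)\mu^2$ on the heat flux. We have imposed no heat transport law. Such a law would restrict the generating function in Theorem \ref{t2}, but Theorems \ref{t3}--\ref{t5} do not depend on it.
\end{enumerate}

\end{document}
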